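\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand*{\RR}{\mathbb R}
\newcommand*{\PP}{\mathbb P}
\newcommand*{\EE}{\mathbb E}
\newcommand*{\calF}{\mathcal F}
\newcommand*{\ind}{\mathbf 1}
\newcommand*{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the threshold for online balancing]
{A short proof of the threshold for online balancing of i.i.d.\ binary vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $n$ independent uniformly random $d$--sparse vectors in
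$\{0,1\}^n$ arrive one at a time, and each must be given a sign on arrival.
Altschuler and Tikhomirov proved that, for all $2\le d\le n/2$, the best
achievable discrepancy has order
\[
    \sqrt d+\log\log n.
\]
We give a short, self-contained proof of both bounds. One algorithm serves for
every $d$. Three coupled Metropolis walks, confined to a box of side
$O(\sqrt d+\log\log n)$, sign almost all of the vectors. The others are packed
first-fit into $O(\log\log n)$ bins, each of discrepancy one. The analysis
needs no drift estimate and no martingale inequality.
\end{abstract}

\maketitle

\section{Introduction}

In a vector balancing problem, one is given $A_1,\dots,A_T\in\RR^n$ and seeks
signs $\sigma_t\in\{-1,1\}$ for which the sums
\[
    S(t):=\sum_{s\le t}\sigma_sA_s
\]
are small. We call $\|S(T)\|_\infty$ the \emph{terminal} discrepancy and
$\max_{t\le T}\|S(t)\|_\infty$ the \emph{prefix} discrepancy. In the
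\emph{online} problem, which goes back to Spencer \cite{spencer}, the sign
$\sigma_t$ has to be fixed before $A_{t+1}$ is seen.

This note concerns the random online version of the Beck--Fiala problem
\cite{beck-fiala}, in which the $A_t$ are indicators of independent random
$d$--subsets of $[n]$. Altschuler and Tikhomirov determined its discrepancy up
to a constant factor and found a change of behavior at $d=(\log\log n)^2$.
Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{AT}}]\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let
$2\le d\le n/2$, and let $A_1,\dots,A_n$ be independent and uniform on the
vectors in $\{0,1\}^n$ with exactly $d$ ones.
\begin{itemize}
\item Every online algorithm satisfies, with probability $1-o(1)$,
\begin{equation}\label{eq:LB}
    \|S(n)\|_\infty\ge c\big(\sqrt d+\log\log n\big).
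\end{equation}
\item Some efficient online algorithm satisfies, with probability $1-o(1)$,
\begin{equation}\label{eq:UB}
    \max_{t\le n}\|S(t)\|_\infty\le C\big(\sqrt d+\log\log n\big).
\end{equation}
\end{itemize}
The error terms tend to zero as $n\to\infty$, uniformly in $d$.
\end{theorem}

\begin{remark}[Other time horizons]
The extensions recorded in \cite{AT} are covered as well. We prove the lower
bound directly at any prescribed time $T\ge n$. The upper bound passes to
$T=O(n)$ by starting the algorithm afresh every $n$ steps.
\end{remark}

No result from the discrepancy literature is assumed. Every probability
estimate below comes from counting or from Markov's inequality applied to a
low moment.

\subsection{Previous work}

The order $\log\log n$ appears in the work of Ajtai et al.\ \cite{ajtai} on
orienting random edges. The order $\sqrt n$ for dense random signs is due to
Bansal and Spencer \cite{bansal-spencer}. For the present model, Altschuler
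and Tikhomirov first obtained the lower bound, with a matching upper bound for
very small $d$ \cite{AT-old}, and then the full theorem \cite{AT}.

The proof of \eqref{eq:UB} in \cite{AT} uses two algorithms. For
$d\le n^{1/5}$, a piecewise potential is minimized, and a greedy rule takes
over whenever a column meets an exceptional row. The analysis involves
finite-difference bounds for the potential, an anticoncentration inequality
for sampling without replacement, a bound on the interference between the two
rules, Freedman's inequality, and a recursion over the heights of exceptional
rows. For $d>n^{1/5}$, the main theorem of \cite{AT-bf} is invoked. The
$\sqrt d$ term of \eqref{eq:LB} is imported from MacRury, Masa\v{r}\'ik, Pai
and P\'erez-Gim\'enez \cite{macrury}. Wengiel \cite{wengiel} has since
extended the theorem to all polynomial horizons and to randomly signed
entries, with a deterministic algorithm and polynomially small failure
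probability in the upper bound. That work builds on the potential and the
sampling inequality of \cite{AT}. We do not recover its stronger conclusions.

Our algorithm draws instead on work about worst-case inputs. Liu, Sah and
Sawhney \cite{LSS} obtained partial signings from a walk with a fixed Gaussian
law. Smirnov and Vershynin \cite{SV} kept a walk inside a convex body by
discarding steps according to a Metropolis rule. Aden-Ali \cite{aden-ali}
showed how to couple three lazy walks so that their steps add up to a sign.
Altschuler and Tikhomirov \cite{AT-bf} combined the last two ideas to get
prefix discrepancy $O(\sqrt d)$ once $d$ is slightly larger than $\log T$.

\subsection{Proof overview}

\subsubsection{Lower bound}
The mechanism behind the $\log\log n$ term is that of \cite{AT-old,AT}. If a
column meets both a set of low rows and a set of high rows, then either sign
pushes one of the two sides outward. We track only the \emph{gap} between the
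two sets, where those papers track two exact values. Every vector has a gap of
zero, so the argument can begin at any time, and we schedule it to end exactly
at time $T$. This removes the need to show that large rows survive until the
end, and also the separate treatment of long horizons. For the $\sqrt d$ term,
pairing up the rows produces enough independence for a union bound over all
signings.

\subsubsection{Upper bound}
We run three Metropolis walks in a box of side $L\asymp\sqrt d+\log\log n$.
At time $t$, each moves by $-A_t$, $0$ or $A_t$. We couple them so that their
total displacement is always $\delta_tA_t$ with $\delta_t\in\{-1,0,1\}$. The
sums $\sum_{s\le t}\delta_sA_s$ then telescope and are bounded by $3L$. If
$\delta_t\ne0$, we use it as the sign. Otherwise the column is
\emph{deferred}. By stationarity and a moment estimate, this has probability
$O(L^{-10})$.

A deferred column goes to the first bin in which it shares at most one row
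with the columns already present. Each bin can be signed with discrepancy one.
To get past a bin, a column must hit it twice, so the fraction of surviving
columns is roughly squared at each bin. Hence $O(\log\log n)$ bins suffice.

\begin{remark}[Comparison with previous algorithms]
The three walks are due to \cite{aden-ali}. Their use with a compactly
supported product law, and the test for balance through the product of two
likelihood ratios, are due to \cite{AT-bf}. In \cite{AT-bf} the coupling must
succeed at every step, which forces $d$ to be large and calls for a doubly
exponential density. Our main observation is that a failure can be made
harmless: it costs one deferred column, and both stationarity and the
telescoping identity survive. A polynomial density then suffices for every
$d$. Since the bins never influence the walks, there is no interference to
estimate. The bins are modeled on the multilevel hash tables of Broder and
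Karlin \cite{broder-karlin}. Their analysis is a layered induction of the kind
used in \cite{ABKU} and \cite{AT}.
\end{remark}

\subsection{Model and notation}

We regard the $A_t$ as the columns of a matrix with rows indexed by $[n]$, and
write $R_t$ for the support of $A_t$. As in \cite{AT}, an online algorithm has
access to a random seed independent of the columns. If $\calF_t$ denotes the
$\sigma$--field generated by the seed and $A_1,\dots,A_t$, then $\sigma_t$ is
required to be $\calF_t$--measurable. The columns after time $t$ are
independent of $\calF_t$.

Logarithms are natural, $n$ is sufficiently large, and $c,C$ denote positive
absolute constants which may change from line to line. By Chebyshev's
inequality, a binomial variable $N$ with mean at least $\mu>0$ satisfies
\begin{equation}\label{eq:binomial}
    \PP\{N<\mu/2\}\le4/\mu.
\end{equation}

\section{Lower bound}

Throughout this section, fix a horizon $T\ge n$ and an online algorithm.

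\begin{definition}
A vector $x\in\RR^n$ has a \emph{$(q,\eps)$--gap} if there are disjoint sets
$I,J\subset[n]$, each of size at least $\eps n$, such that $x_j-x_i\ge q$ for
all $i\in I$ and $j\in J$.
\end{definition}

Sorting the coordinates shows that every vector has a $(0,1/3)$--gap. If $x$
has a $(q,\eps)$--gap with $\eps>0$, then $\|x\|_\infty\ge q/2$.

\begin{lemma}[Growth of a gap]\label{lem:gap}
Let $d\ge2$, $n^{-1/3}\le\eps\le1/(4d)$, $m:=\lceil\eps^3n\rceil$ and
$0\le t\le T-m$. Condition on $\calF_t$, and suppose that $S(t)$ has a
$(q,\eps)$--gap. Then $S(t+m)$ has a $(q+1,\eps^6)$--gap, except with
probability at most $4\eps d^2+4/(\eps^5n)$.
\end{lemma}

\begin{proof}
Let $I,J$ witness the gap, and consider the block $A_{t+1},\dots,A_{t+m}$.
It touches at most $md\le2\eps^3nd\le\eps n/2$ rows. So at least
$\eps n/2\ge\eps^6n$ rows of each of $I$ and $J$ keep their values.

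Call a column of the block \emph{crossing} if it meets both $I$ and $J$, and
\emph{isolated} if it shares no row with any other column of the block. Expose
a support one element at a time. Its first element lies in $I$ and its second
in $J$ with probability at least $\eps^2$. By \eqref{eq:binomial}, there are
at least $m\eps^2/2$ crossing columns, except with probability at most
$4/(\eps^5n)$. A given column fails to be isolated with probability at most
$(m-1)d^2/n\le\eps^3d^2$. By Markov's inequality, at most $m\eps^2/4$ columns
fail to be isolated, except with probability at most $4\eps d^2$.

Outside these two exceptional events, at least $m\eps^2/4$ columns are both
crossing and isolated. At least $m\eps^2/8\ge\eps^6n$ of them receive the same
sign, where we used $\eps\le1/8$. If that sign is $+1$, then at least
$\eps^6n$ rows of $J$ increase by one over the block. Together with the
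untouched rows of $I$, they witness the new gap. If the sign is $-1$, use the
decreased rows of $I$ and the untouched rows of $J$.
\end{proof}

\begin{proposition}[Small $d$]\label{prop:small}
If $2\le d\le(\log\log n)^2$, then $\|S(T)\|_\infty\ge\frac15\log\log n$ with
probability $1-o(1)$.
\end{proposition}

\begin{proof}
Put
\[
    Q:=\lfloor\tfrac12\log\log n\rfloor,\qquad
    \eps_q:=(\log n)^{-6^q},\qquad
    m_q:=\lceil\eps_q^3n\rceil.
\]
Since $6^Q\le(\log n)^{0.9}$, we have $n^{-o(1)}\le\eps_q\le1/\log n$
uniformly for $0\le q\le Q$. In particular $t_0:=T-\sum_{q=0}^{Q-1}m_q$ is
nonnegative. Like every vector, $S(t_0)$ has a $(0,\eps_0)$--gap. Starting at
time $t_0$, apply Lemma~\ref{lem:gap} to consecutive blocks of lengths
$m_0,\dots,m_{Q-1}$. We find that $S(T)$ has a $(Q,\eps_Q)$--gap, except with
probability at most
\[
    \sum_{q=0}^{Q-1}\Big(4\eps_qd^2+\frac4{\eps_q^5n}\Big)
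    \le\frac{8d^2}{\log n}+n^{-1+o(1)}=o(1).
\]
Such a gap gives $\|S(T)\|_\infty\ge Q/2\ge\frac15\log\log n$.
\end{proof}

For larger $d$, the obstruction is already present offline \cite{macrury}.
Here is a direct argument.

\begin{proposition}[Large $d$]\label{prop:large}
If $10^6\le d\le n/2$, then
$\PP\{\|S(T)\|_\infty\le\sqrt d/200\}\le24/d+2^{-n/4}$.
\end{proposition}

\begin{proof}
Condition on $\calF_{T-n}$, put $x:=S(T-n)$, and let $B$ be the matrix of the
last $n$ columns. Then $S(T)=x+B\tau$ for some $\tau\in\{-1,1\}^n$.

Form the $\lfloor n/2\rfloor\ge n/3$ pairs of rows $P_i:=\{2i-1,2i\}$. Let
$N_i$ count the columns of $B$ that contain exactly one row of $P_i$. This
variable is binomial with mean $2d(n-d)/(n-1)\ge d$. By \eqref{eq:binomial},
the expected number of pairs with $N_i<d/2$ is at most $2n/d$. Hence, except
with probability at most $24/d$, there are at most $n/12$ such pairs, and so
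at least $n/4$ pairs have $N_i\ge d/2$.

Now condition also on all the sizes $|R_t\cap P_i|$ for $t>T-n$, and suppose
that at least $n/4$ pairs have $N_i\ge d/2$. Whenever $|R_t\cap P_i|=1$, the
row of $P_i$ that belongs to $R_t$ is uniform, independently over $t$ and $i$.
For a fixed $\tau$, the differences
\[
    D_i:=(x+B\tau)_{2i}-(x+B\tau)_{2i-1}
\]
are therefore independent, and $D_i$ is a fixed integer plus a sum of $N_i$
independent uniform signs. A sum of $N$ such signs takes any given value with
probability at most $\binom{N}{\lfloor N/2\rfloor}2^{-N}\le N^{-1/2}$. So if
$N_i\ge d/2$, then
\[
    \PP\Big\{|D_i|\le\frac{\sqrt d}{100}\Big\}
    \le\Big(\frac{\sqrt d}{50}+1\Big)\sqrt{\frac2d}\le\frac1{32}.
\]
Thus $\|x+B\tau\|_\infty\le\sqrt d/200$ has conditional probability at most
$32^{-n/4}=2^{-5n/4}$. Sum over the $2^n$ choices of $\tau$.
\end{proof}

\section{Upper bound}

Let $a\ge1$ be an absolute constant, to be fixed in the proof of
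Lemma~\ref{lem:deferred}, and put
\[
    L:=\big\lceil a\sqrt d+\log\log n\big\rceil,\qquad
    K:=\lceil3\log\log n\rceil.
\]

\begin{proposition}[Upper bound for all sparsities]\label{prop:upper}
For every $2\le d\le n/2$, Algorithm~\ref{alg:main} below satisfies
\[
    \PP\Big\{\max_{t\le n}\|S(t)\|_\infty>3L+K\Big\}\le CL^{-1/2}.
\]
\end{proposition}

\subsection{The algorithm}

Define a product probability measure on $\{0,\dots,L\}^n$ by
\[
    \pi(x):=\prod_{i=1}^n\frac{w(x_i)}Z,\qquad
    w(k):=\big(k(L-k)\big)^{20},\qquad Z:=\sum_{k=0}^Lw(k).
\]
Its support is $\Omega:=\{1,\dots,L-1\}^n$. For $x\in\Omega$ and
$v\in\{0,1\}^n$, let
\[
    p_\pm(x,v):=\frac13\min\Big\{1,\frac{\pi(x\pm v)}{\pi(x)}\Big\}.
\]
A \emph{Metropolis step along $v$} moves from $x$ to $x\pm v$ with probability
$p_\pm(x,v)$, and otherwise stays at $x$. It never leaves $\Omega$. It also
preserves $\pi$, because for $x,x+v\in\Omega$ we have the detailed balance
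relation
\begin{equation}\label{eq:reversible}
    \pi(x)\,p_+(x,v)=\tfrac13\min\{\pi(x),\pi(x+v)\}=\pi(x+v)\,p_-(x+v,v).
\end{equation}

Three such steps are coupled as follows. The case in which
\eqref{eq:balanced} holds is the three-way coupling lemma of Aden-Ali
\cite{aden-ali}, for which we give a closed formula.

\begin{lemma}[Coupling]\label{lem:coupling}
Let $p^j_+,p^j_-\in[0,1/3]$ for $j=1,2,3$. There are random variables
$\delta^1,\delta^2,\delta^3\in\{-1,0,1\}$ with
$\PP\{\delta^j=\pm1\}=p^j_\pm$ whose sum always lies in $\{-1,0,1\}$, and is
never zero if
\begin{equation}\label{eq:balanced}
    p^j_++p^j_-\ge1/3\qquad\text{for }j=1,2,3.
\end{equation}
\end{lemma}

\begin{proof}
If \eqref{eq:balanced} fails, deal the values $-1,0,1$ to the three indices in
a uniformly random order. If $j$ is dealt $\pm1$, let $\delta^j$ equal that
value with probability $3p^j_\pm$. In all other cases let $\delta^j:=0$. The
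marginals are correct, and each of $+1$ and $-1$ occurs at most once.

If \eqref{eq:balanced} holds, put
$u_j:=\frac12(p^j_++p^j_--\frac13)\in[0,\frac16]$. The two numbers
$p^j_\pm-u_j$ are nonnegative and add up to $1/3$. So we may draw independent
signs $\xi_j$ with $\PP\{\xi_j=\pm1\}=3(p^j_\pm-u_j)$. Independently of these
signs, select one of the following nine outcomes, three for each $j$, with
indices read modulo $3$:
\[
(\delta^j,\delta^{j+1},\delta^{j+2}):=
\begin{cases}
(-\xi_{j+1},\ \xi_{j+1},\ \xi_{j+2})&\text{with probability }u_j,\\
(\xi_{j+1},\ 0,\ 0)&\text{with probability }u_j,\\
(\xi_j,\ 0,\ 0)&\text{with probability }\frac13-u_{j+1}-u_{j+2}.
\end{cases}
\]
The nine probabilities are nonnegative and add up to one, and every outcome
has sum $\pm1$. The variable $\delta^j$ is set to $-\xi_{j+1}$ and to
$\xi_{j+1}$ with probability $u_j$ each. It is set to $\xi_j$ with total
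probability $(\frac13-u_{j+1}-u_{j+2})+u_{j+1}+u_{j+2}=\frac13$, and to zero
otherwise. Hence $\PP\{\delta^j=\pm1\}=u_j+(p^j_\pm-u_j)=p^j_\pm$.
\end{proof}

The algorithm maintains three points $X^1,X^2,X^3\in\Omega$ and bins numbered
$1,2,\dots$. For bin $k$, it stores the union $U_k$ of the supports of the
columns in that bin, and their signed sum $G_k$. We write $X^j(t)$, $U_k(t)$
and $G_k(t)$ for the values after step $t$.

\begin{algorithm}[H]
\caption{Walk or defer}\label{alg:main}
\begin{algorithmic}[1]
\State Draw $X^1,X^2,X^3$ independently from $\pi$. All bins start empty.
\For{$t=1,\dots,n$}
    \State Draw $(\delta^1,\delta^2,\delta^3)$ as in
    Lemma~\ref{lem:coupling}, with $p^j_\pm:=p_\pm(X^j,A_t)$.
    \State Add $\delta^jA_t$ to $X^j$ for $j=1,2,3$, and put
    $\delta_t:=\delta^1+\delta^2+\delta^3$.
    \If{$\delta_t\ne0$}
        \State Set $\sigma_t:=\delta_t$.
    \Else \Comment{the column is deferred}
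        \State Find the least $k\ge1$ with $|R_t\cap U_k|\le1$.
        \State Choose $\sigma_t\in\{-1,1\}$ with
        $\|G_k+\sigma_tA_t\|_\infty\le1$.
        \State Place the column in bin $k$: add $R_t$ to $U_k$ and
        $\sigma_tA_t$ to $G_k$.
    \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The index $k$ exists because an empty bin qualifies. The sign exists because,
inductively, $G_k\in\{-1,0,1\}^n$ is supported in $U_k$. Thus $G_k$ has at
most one nonzero entry on $R_t$, and we take $\sigma_t$ opposite to that
entry, or $\sigma_t=1$ if there is none.

The walks have total displacement zero at a deferred column, and
$\sigma_tA_t$ at any other column. Therefore
\[
    S(t)=\sum_{j=1}^3\big(X^j(t)-X^j(0)\big)+\sum_{k\ge1}G_k(t),
\]
and consequently
\begin{equation}\label{eq:deterministic}
    \max_{t\le n}\|S(t)\|_\infty\le3L+\#\{\text{bins used}\}.
\end{equation}

The algorithm is efficient. It starts with $3n$ samples from an explicit law
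on $L-1$ points. Each likelihood ratio is a product of $d$ factors, so a
column costs $O(d)$ arithmetic operations, plus $O(d)$ for each bin inspected.
There are never more than $n$ bins in use, and with high probability there are
at most $K$, by Lemma~\ref{lem:bins}. All the probabilities to be sampled are
rationals with $O(d\log L)$ bits.

\subsection{Bounding the number of deferred columns}

\begin{lemma}[Deferrals are rare]\label{lem:deferred}
If $a$ is a sufficiently large absolute constant, then
$\PP\{\delta_t=0\}\le CL^{-10}$ for every $t\le n$.
\end{lemma}

\begin{proof}
Condition on all the columns, which are independent of the seed. Given the
current positions of the three walks, each walk makes a Metropolis step from
its own position. By \eqref{eq:reversible} and induction, each $X^j(t-1)$ has
law $\pi$. By Lemma~\ref{lem:coupling} and a union bound over $j$, it suffices
to show that, for $X\sim\pi$, the event
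\[
    \mathcal E:=\{p_+(X,A_t)+p_-(X,A_t)<1/3\}
\]
has probability at most $CL^{-10}$.

Write $r_\pm:=\pi(X\pm A_t)/\pi(X)$. On $\mathcal E$ we have $r_++r_-<1$, and
hence $r_+r_-<1/4$. On the other hand, the identity
$(k+1)(k-1)/k^2=1-k^{-2}$ and the inequality
$\prod_i(1-z_i)\ge1-\sum_iz_i$ for $z_i\in[0,1]$ give
\[
    r_+r_-=\prod_{i\in R_t}
    \Big(1-\frac1{X_i^2}\Big)^{20}\Big(1-\frac1{(L-X_i)^2}\Big)^{20}
    \ge1-\frac{20}{L^2}\sum_{i\in R_t}Y_i,
    \qquad Y_i:=\frac{L^2}{X_i^2}+\frac{L^2}{(L-X_i)^2}.
\]
Thus $\mathcal E$ implies $\sum_{i\in R_t}Y_i>L^2/30$.

The $Y_i$ are independent and identically distributed. The terms with
$L/4\le k\le3L/4$ show that $Z\ge cL^{41}$, so
\[
    \EE\Big(\frac L{X_i}\Big)^{20}
    =\frac{L^{20}}Z\sum_{k=1}^{L-1}(L-k)^{20}\le\frac{L^{41}}Z\le C.
\]
As $L-X_i$ has the same law as $X_i$, we get $\EE Y_i^{10}\le M^{10}$ for an
absolute constant $M\ge1$ which does not depend on $L$. Fix $a:=\sqrt{60M}$.
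Then $d\,\EE Y_i\le dM\le L^2/60$, and Markov's inequality yields
\[
    \PP(\mathcal E)\le\Big(\frac{60}{L^2}\Big)^{10}\,
    \EE\Big(\sum_{i\in R_t}(Y_i-\EE Y_i)\Big)^{10}.
\]
Expand the tenth power. A term has mean zero if some index occurs in it
exactly once. Every other term involves at most five distinct indices, so
there are at most $Cd^5$ of them, and each has mean at most $(2M)^{10}$ by
H\"older's inequality. Since $d\le L^2$, we conclude that
$\PP(\mathcal E)\le Cd^5L^{-20}\le CL^{-10}$.
\end{proof}

\subsection{Bounding the number of bins}

The randomness of the columns enters the upper bound only here, through the
fact that two given rows both lie in $R_t$ with probability at most $(d/n)^2$.

\begin{lemma}[Few bins are used]\label{lem:bins}
With probability at least $1-CL^{-1/2}$, at most $K$ bins are used.
\end{lemma}

\begin{proof}
Let $b_k$ be the total number of columns placed in bins $k,k+1,\dots$, and put
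$\beta_k:=d^4b_k/n$. Fix $y>0$. If $\beta_k\le y$, then
$|U_k(t)|\le db_k\le yn/d^3$ at all times. A column placed beyond bin $k$
meets the current set $U_k$ in at least two rows. Therefore
\[
    b_{k+1}\ind_{\{\beta_k\le y\}}
    \le\sum_{t=1}^n\ind_{\{|U_k(t-1)|\le yn/d^3\}}\,
                   \ind_{\{|R_t\cap U_k(t-1)|\ge2\}}.
\]
The set $U_k(t-1)$ is $\calF_{t-1}$--measurable, and hence independent of
$R_t$. By a union bound over its pairs of rows, each summand has mean at most
$(yn/d^3)^2(d/n)^2=y^2/d^4$. So
$\EE[\beta_{k+1}\ind_{\{\beta_k\le y\}}]\le y^2$, and Markov's inequality
gives
\begin{equation}\label{eq:recursion}
    \PP\{\beta_k\le y,\ \beta_{k+1}>y^{3/2}\}\le\sqrt y.
\end{equation}

Set $y_1:=1/L$ and $y_{k+1}:=y_k^{3/2}$. By Lemma~\ref{lem:deferred},
$\EE\beta_1\le Cd^4L^{-10}\le CL^{-2}$, so $\PP\{\beta_1>y_1\}\le C/L$.
Considering the first $k$ with $\beta_k>y_k$ and using \eqref{eq:recursion},
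we obtain
\[
    \PP\{\beta_k>y_k\text{ for some }k\ge1\}
    \le\frac CL+\sum_{k\ge1}\sqrt{y_k}\le CL^{-1/2}.
\]
Finally, $(3/2)^K\ge\log n$ and $L\ge e$, so $y_{K+1}\le L^{-\log n}\le1/n$.
Thus $\beta_{K+1}\le y_{K+1}$ forces $b_{K+1}\le d^{-4}<1$, and no column is
placed beyond bin $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Combine \eqref{eq:deterministic} with Lemma~\ref{lem:bins}.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d\le(\log\log n)^2$, then $\sqrt d+\log\log n\le2\log\log n$, and we apply
Proposition~\ref{prop:small}. If $d>(\log\log n)^2$, then
$\sqrt d+\log\log n\le2\sqrt d$, and Proposition~\ref{prop:large} applies with
failure probability $O((\log\log n)^{-2})$. This proves \eqref{eq:LB} with
$c=1/400$, at time $n$ and at any other prescribed time $T\ge n$.

For \eqref{eq:UB}, use Proposition~\ref{prop:upper}. We have
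$3L+K\le C(\sqrt d+\log\log n)$, and the failure probability tends to zero
uniformly in $d$ because $L\ge\log\log n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aden-ali}
I.~Aden-Ali.
\newblock Optimal online discrepancy minimization in linear time.
\newblock arXiv:2607.04388, 2026.

\bibitem{ajtai}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman, and O.~Waarts.
\newblock Fairness in scheduling.
\newblock \emph{Journal of Algorithms}, 29(2):306--357, 1998.

\bibitem{AT-old}
D.~J. Altschuler and K.~Tikhomirov.
\newblock A threshold for online balancing of sparse i.i.d.\ vectors.
\newblock arXiv:2509.02432, 2025.

\bibitem{AT-bf}
D.~J. Altschuler and K.~Tikhomirov.
\newblock Online Beck--Fiala down to logarithmic sparsity.
\newblock arXiv:2607.14238, 2026.

\bibitem{AT}
D.~J. Altschuler and K.~Tikhomirov.
\newblock The threshold for online balancing of i.i.d.\ binary vectors.
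\newblock arXiv:2609.14975, 2026.

\bibitem{ABKU}
Y.~Azar, A.~Z. Broder, A.~R. Karlin, and E.~Upfal.
\newblock Balanced allocations.
\newblock \emph{SIAM Journal on Computing}, 29(1):180--200, 1999.

\bibitem{bansal-spencer}
N.~Bansal and J.~H. Spencer.
\newblock On-line balancing of random inputs.
\newblock \emph{Random Structures \& Algorithms}, 57(4):879--891, 2020.

\bibitem{beck-fiala}
J.~Beck and T.~Fiala.
\newblock ``Integer-making'' theorems.
\newblock \emph{Discrete Applied Mathematics}, 3(1):1--8, 1981.

\bibitem{broder-karlin}
A.~Z. Broder and A.~R. Karlin.
\newblock Multilevel adaptive hashing.
\newblock In \emph{Proceedings of the First Annual ACM-SIAM Symposium on
Discrete Algorithms}, pages 43--53, 1990.

\bibitem{LSS}
Y.~P. Liu, A.~Sah, and M.~Sawhney.
\newblock A Gaussian fixed point random walk.
\newblock In \emph{13th Innovations in Theoretical Computer Science
Conference}, volume 215 of LIPIcs, 2022.

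\bibitem{macrury}
C.~MacRury, T.~Masa\v{r}\'ik, L.~Pai, and X.~P\'erez-Gim\'enez.
\newblock The phase transition of discrepancy in random hypergraphs.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 37(3):1818--1841, 2023.

\bibitem{SV}
G.~Smirnov and R.~Vershynin.
\newblock Discrepancy and Fisher information.
\newblock arXiv:2605.13107, 2026.

\bibitem{spencer}
J.~Spencer.
\newblock Balancing games.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 23(1):68--74, 1977.

\bibitem{wengiel}
N.~Wengiel.
\newblock Online discrepancy of sparse random vectors over long horizons.
\newblock arXiv:2610.34410, 2026.

\end{thebibliography}
\end{document}
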